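\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Hyp}{\mathbf H}
\newcommand{\K}{\mathrm{k}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Lightlike rectangles and Gromov hyperbolicity in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chalumeau's characterization of Gromov hyperbolicity for the Markowitz metric by the stable acausality of the causal boundary. It covers both bounded, convex, causally convex domains and convex future complete domains. Necessity follows from Gromov's four-point inequality, applied to the vertices of a rectangle with lightlike sides. Sufficiency follows from an explicit bi-Lipschitz map onto real hyperbolic space. The argument needs no cosmological time, null distance, limits of domains or theory of uniform domains.
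\end{abstract}

\maketitle

\section{Introduction}

This note concerns the large-scale geometry of the conformally invariant pseudodistance $\delta_\Omega$ of a domain $\Omega$ in Minkowski space $\R^{1,n}$. It was defined by Markowitz \cite{Mar81,Mar82}, and has recently been taken up again in \cite{CG,Cha25}. It measures length as the Hilbert metric does, but allows travel along lightlike segments only. We are interested in the following problem.

\begin{question}\label{question}
How can one tell from the boundary of $\Omega$ whether $\delta_\Omega$ is Gromov hyperbolic?
\end{question}

The corresponding problem was solved by Benoist \cite{Ben} for the Hilbert metric of a bounded convex domain, and by Zimmer \cite{Zim} for the Kobayashi metric of a smoothly bounded convex domain. Wang and Zimmer \cite{WZ} later treated these metrics by a common method. In Lorentzian signature, Chalumeau \cite{Cha26} answered Question~\ref{question} for two classes of convex domains. Our purpose is to give an elementary proof of his two theorems.

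\subsection{Main results}
A domain is \emph{causally convex} if it contains every causal curve joining two of its points. Such a domain lies between two graphs, its past and future causal boundaries $\partial_c^-\Omega$ and $\partial_c^+\Omega$. A set is \emph{stably acausal} if it is acausal for some constant widening of the lightcones. Precise definitions are given in Section~\ref{sec_causal}.

\begin{theorem}[Chalumeau]\label{thm_A}
For a bounded domain $\Omega\subset\R^{1,n}$ that is both convex and causally convex, Gromov hyperbolicity of $(\Omega,\delta_\Omega)$ is equivalent to stable acausality of each of $\partial_c^-\Omega$ and $\partial_c^+\Omega$.
\end{theorem}

The second theorem deals with \emph{future complete} domains, namely those which contain the causal future of each of their points.

\begin{theorem}[Chalumeau]\label{thm_B}
For a convex future complete domain $\Omega\subset\R^{1,n}$ without lightlike lines, Gromov hyperbolicity of $(\Omega,\delta_\Omega)$ is equivalent to stable acausality of $\partial\Omega$.
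\end{theorem}

As in \cite{Cha26}, the sufficiency of stable acausality in Theorem~\ref{thm_B} is obtained without convexity. The proof also yields two complements. In both theorems, $(\Omega,\delta_\Omega)$ is bi-Lipschitz to real hyperbolic space $\Hyp^{n+1}$ whenever it is Gromov hyperbolic, see Theorem~\ref{thm_sufficient}. This is noted in \cite{Cha26} for a half-space. Moreover, the slope of the causal boundary is explicitly bounded in terms of the hyperbolicity constant, see Remark~\ref{rmk_effective}.

\subsection{Strategy}
The main simplification is in the proof of necessity. In \cite{Cha26}, the metric $\delta_\Omega$ is first compared with a null distance built from cosmological time, so that causal curves are seen to be quasi-geodesics. Stability of quasi-geodesics then excludes broken lightlike segments from the boundary. Finally, a limit of rescaled and boosted domains turns this into stable acausality.

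We replace these three steps by a computation with four points of $\Omega$. A supporting hyperplane that is almost lightlike determines a long thin rectangle in $\Omega$ with lightlike sides. The equations of this hyperplane and of a second supporting hyperplane are almost coordinates on the rectangle. This gives, for a large number $T$, a quadrilateral whose sides have length at most $T$ and whose diagonals add up to at least $3T-\ln 64$. Such a quadrilateral violates the four-point inequality.

This argument has precedents in other settings. Nikolov, Thomas and Trybu\l a \cite{NTT} disprove hyperbolicity of certain Kobayashi metrics by testing the four-point inequality, with lower bounds coming from supporting hyperplanes. Geodesic rectangles serve as an obstruction to hyperbolicity in Galiay's work on Nagano spaces \cite{Gal}, which builds on work of Zimmer.

For sufficiency, we keep Chalumeau's idea of comparing $\delta_\Omega$ with the quasi-hyperbolic distance, and we prove the comparison directly from the graph description of $\Omega$. He concludes with the theorem of Bonk--Heinonen--Koskela on uniform domains \cite{BHK}. We observe instead that a classical bi-Lipschitz map sends $\Omega$ onto a half-space or a ball.

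Apart from elementary convexity, the only results used without proof are the three textbook statements collected in Fact~\ref{fact}.

\subsection{Organization of the paper}
Sections~\ref{sec_metric} and \ref{sec_causal} set up the metric and the domains. Section~\ref{sec_qh} contains the comparison with the quasi-hyperbolic distance. Sufficiency is proved in Section~\ref{sec_sufficient}. Necessity is proved in Section~\ref{sec_necessary}, which can be read directly after Section~\ref{sec_causal}.

\section{The Markowitz pseudodistance}\label{sec_metric}

\subsection{Notation}
Points of $\R^{1,n}=\R\times\R^n$, $n\geq1$, are written $x=(t,p)$, and the Lorentzian metric is $-dt^2+|dp|^2$. Norms $|\cdot|$, dot products, diameters and Lipschitz constants are Euclidean. We put
\[
I^\pm(x)=x\pm\{(t,p)\mid t>|p|\},\qquad I(a,b)=I^+(a)\cap I^-(b).
\]
A \emph{domain} is a connected open set other than $\emptyset$ and $\R^{1,n}$.

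\subsection{The pseudodistance of a domain}
Let $\Omega$ be a domain, let $x\in\Omega$ and let $v\neq0$ be lightlike. Let $(-s_-,s_+)$ be the largest open interval around $0$ on which $x+sv\in\Omega$, and put
\[
F(x,v)=\frac1{s_-}+\frac1{s_+},\qquad\text{where }\frac1\infty=0.
\]
Note that $F(x,\lambda v)=|\lambda|F(x,v)$. The \emph{Markowitz pseudodistance} is
\begin{equation}\label{eq_def}
\delta_\Omega(x,y)=\inf_\gamma\int F(\gamma,\gamma'),
\end{equation}
where $\gamma$ ranges over the polygonal paths from $x$ to $y$ in $\Omega$ with lightlike edges.

This is the integrated form of Markowitz's definition \cite[Thm.~4.8]{Mar81}. In flat space it is just a rewriting of the definition by chains. Indeed, the least cost of a lightlike segment $[x,y]\subset\Omega$ as a link of a chain is the Hilbert distance from $x$ to $y$ in the maximal interval of $\Omega$ containing it, and this is the integral of $F$ along $[x,y]$.

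The next lemma is a case of Markowitz's lower bound by projective functions \cite{Mar82}.

\begin{lem}\label{lem_affine}
Let $\ell$ and $m$ be affine functions, possibly constant, that are positive on $\Omega$. Then, for all $x,y\in\Omega$,
\[
\delta_\Omega(x,y)\geq\ln\frac{\ell(x)\,m(y)}{\ell(y)\,m(x)}.
\]
\end{lem}

\begin{proof}
With the notation above, $\ell(x)+s\,d\ell(v)>0$ for $-s_-<s<s_+$. Hence $d\ell(v)/\ell(x)$ lies in $[-1/s_+,1/s_-]$, and so does $dm(v)/m(x)$. This interval has length $F(x,v)$, so $|d\ln(\ell/m)(v)|\leq F(x,v)$. Integrate along the paths in \eqref{eq_def}.
\end{proof}

\subsection{Gromov hyperbolicity}
A proper geodesic metric space is \emph{Gromov hyperbolic} if its geodesic triangles are uniformly thin. The space $\Hyp^{n+1}$ is an example.

\begin{fact}[{\cite[I.3.7, III.H.1.9 and III.H.1.22]{BH}}]\label{fact}\leavevmode
\begin{enumerate}
\item A complete, locally compact length space is proper and geodesic.
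\item A proper geodesic space that is bi-Lipschitz to a Gromov hyperbolic space is Gromov hyperbolic.
\item If $(Z,\rho)$ is Gromov hyperbolic, there is $\Delta\geq0$ such that any points $x_1,\dots,x_4\in Z$, with mutual distances $\rho_{ij}=\rho(x_i,x_j)$, satisfy
\begin{equation}\label{eq_four}
\rho_{13}+\rho_{24}\leq\max\{\rho_{12}+\rho_{34},\ \rho_{23}+\rho_{14}\}+2\Delta .
\end{equation}
\end{enumerate}
\end{fact}

\section{Causal convexity and stable acausality}\label{sec_causal}

Let $\Omega$ be a causally convex domain that is bounded or future complete. Then
\begin{equation}\label{eq_diamond}
I(a,b)\subset\Omega\qquad\text{for all }a,b\in\overline\Omega,
\end{equation}
because a point of $I(a,b)$ also lies in $I(a',b')$ for $a',b'\in\Omega$ close to $a,b$. In the future complete case, the same argument gives $I^+(a)\subset\Omega$. Let $U\subset\R^n$ be the projection of $\Omega$. The following description is standard, compare \cite[Sec.~3]{Cha26}.

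\begin{lem}\label{lem_graphs}
There are functions $f_\pm$ on $\overline U$ such that
\[
\Omega=\{(t,p)\mid p\in U,\ f_-(p)<t<f_+(p)\}.
\]
If $\Omega$ is bounded, they are $1$-Lipschitz and agree on $\partial U$. If $\Omega$ is future complete, then $U=\R^n$, $f_+=+\infty$, and $f_-$ is finite and $1$-Lipschitz.
\end{lem}

\begin{proof}
By causal convexity, the fiber of $\Omega$ over $p\in U$ is an interval $(f_-(p),f_+(p))$. If $\Omega$ is future complete, then $U=\R^n$ and $f_+=+\infty$, and $f_-$ is finite because the future of a whole vertical line is $\R^{1,n}$.

Suppose that $f_-(q)>f_-(p)+|p-q|$. Then $(f_-(q),q)\in I(a,b)$, where $a=(f_-(p),p)$ and $b$ is any point of $\Omega$ over $q$. This contradicts \eqref{eq_diamond}. So $f_-$ is $1$-Lipschitz, and in the bounded case so is $f_+$, by symmetry. In that case, extend both functions continuously to $\overline U$. If $f_-(p)<f_+(p)$, then \eqref{eq_diamond} applied to the points $(f_\pm(p),p)$ shows that $p\in U$. Hence $f_-=f_+$ on $\partial U$.
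\end{proof}

The \emph{causal boundary} $\partial_c^\pm\Omega$ is the graph of $f_\pm$, and is empty when this function is infinite. Lemma~\ref{lem_graphs} gives
\begin{equation}\label{eq_boundary}
\partial\Omega=\partial_c^-\Omega\cup\partial_c^+\Omega .
\end{equation}
If $\Omega$ is convex, then $U$ and $f_-$ are convex and $f_+$ is concave.

\begin{definition}
A subset of $\R^{1,n}$ is \emph{stably acausal} if there is $\varepsilon>0$ such that any two of its distinct points $(t,p)$ and $(t',p')$ satisfy $(1+\varepsilon)|t-t'|<|p-p'|$.
\end{definition}

Thus the graph of a function $f$ is stably acausal exactly when $\Lip(f)<1$.

\section{Comparison with the quasi-hyperbolic distance}\label{sec_qh}

Let $d(x)$ be the Euclidean distance from $x$ to $\partial\Omega$. The \emph{quasi-hyperbolic distance} $\K_\Omega(x,y)$ is the infimum of $\int|dz|/d(z)$ over the rectifiable paths from $x$ to $y$ in $\Omega$. Up to the value of the lower constant, the following estimate is due to Chalumeau \cite[Thm.~4.1]{Cha26}.

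\begin{prop}\label{prop_qh}
Let $\Omega$ be a causally convex domain that is bounded or future complete. Suppose that $f_-$, and $f_+$ if it is finite, are $L$-Lipschitz with $L<1$. Then
\[
\frac{1-L}{2}\,\K_\Omega\leq\delta_\Omega\leq2\sqrt2\,\K_\Omega .
\]
\end{prop}

\begin{proof}
\emph{Lower bound.} Let $x\in\Omega$ and $v=(1,\omega)$ with $|\omega|=1$. By \eqref{eq_boundary}, a boundary point nearest to $x$ lies on one of the two graphs. Suppose that it lies on the graph of $f_-$. The function $g(t,p)=t-f_-(p)$ is $\sqrt2$-Lipschitz and vanishes at that point, so $g(x)\leq\sqrt2\,d(x)$. For $0<s<s_-$ we have
\[
0<g(x-sv)\leq g(x)-(1-L)s .
\]
Hence $s_-\leq\sqrt2\,d(x)/(1-L)$. If the nearest point lies on the graph of $f_+$, the function $f_+(p)-t$ gives the same bound for $s_+$. Since $|v|=\sqrt2$, in both cases
\[
F(x,v)\geq\frac{1-L}{2}\,\frac{|v|}{d(x)} .
\]
By homogeneity this holds for every lightlike $v$, and it remains to integrate.

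\emph{Upper bound.} We always have $s_\pm|v|\geq d(x)$, so $F(x,v)\leq2|v|/d(x)$. Let $|y-x|<d(x)$, and write $y-x=(t,r\omega)$ with $|\omega|=1$. Then
\[
y-x=\tfrac{t+r}{2}\,(1,\omega)+\tfrac{t-r}{2}\,(1,-\omega)
\]
is a sum of two lightlike vectors that are orthogonal in the Euclidean sense. They form a path from $x$ to $y$ of Euclidean length at most $\sqrt2\,|y-x|$, which stays within distance $|y-x|$ of $x$. Therefore
\[
\delta_\Omega(x,y)\leq\frac{2\sqrt2\,|y-x|}{d(x)-|y-x|}.
\]
Sum this over a subdivision of a rectifiable path, and let the mesh tend to $0$.
\end{proof}

\section{Stable acausality implies hyperbolicity}\label{sec_sufficient}

\begin{thm}\label{thm_sufficient}
Suppose that the domain $\Omega$ is either future complete, or bounded, convex and causally convex. If each of its causal boundaries is stably acausal, then $(\Omega,\delta_\Omega)$ is a proper geodesic space that is bi-Lipschitz to $\Hyp^{n+1}$. In particular, it is Gromov hyperbolic.
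\end{thm}

\begin{proof}
We first give a bi-Lipschitz homeomorphism $\Phi$ of Euclidean space $\R^{n+1}$ that sends $\Omega$ onto a half-space or a ball. If $\Omega$ is future complete, take
\[
\Phi(t,p)=(t-f_-(p),p),\qquad\Phi^{-1}(t,p)=(t+f_-(p),p).
\]
Both maps are $2$-Lipschitz, and $\Phi(\Omega)=\{t>0\}$. If $\Omega$ is bounded and convex, assume that $0\in\Omega$ and let $\mu(x)=\inf\{\lambda>0\mid x\in\lambda\Omega\}$ be its gauge. The function $\mu$ is convex, hence locally Lipschitz, and it is positive away from $0$. Take $\Phi(0)=0$ and
\[
\Phi(x)=\frac{\mu(x)}{|x|}\,x,\qquad\Phi^{-1}(x)=\frac{|x|}{\mu(x)}\,x .
\]
Both maps are positively homogeneous of degree one and Lipschitz near the unit sphere, so they are globally Lipschitz. Here $\Phi(\Omega)$ is the unit ball.

The map $\Phi$ changes lengths and distances to the boundary by bounded factors. It is therefore bi-Lipschitz from $\K_\Omega$ to $\K_{\Phi(\Omega)}$. The quasi-hyperbolic metric of the half-space is the hyperbolic metric $|dx|/t$. That of the ball is $|dx|/(1-|x|)$, which is within a factor $2$ of the hyperbolic metric $2|dx|/(1-|x|^2)$. By Proposition~\ref{prop_qh}, the space $(\Omega,\delta_\Omega)$ is thus bi-Lipschitz to $\Hyp^{n+1}$.

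In particular, it is complete and locally compact. It is also a length space, since the $\delta_\Omega$-length of a path $\gamma$ in \eqref{eq_def} is at most $\int F(\gamma,\gamma')$. Parts (1) and (2) of Fact~\ref{fact} finish the proof.
\end{proof}

\section{Hyperbolicity implies stable acausality}\label{sec_necessary}

This section proves the converse.

\begin{thm}\label{thm_necessary}
Let $\Omega$ be a domain as in Theorem~\ref{thm_A} or Theorem~\ref{thm_B}. If $\delta_\Omega$ satisfies \eqref{eq_four} for some $\Delta\geq 0$, then $\Lip(f_-)<1$.
\end{thm}

\subsection{Lightlike rectangles}
A \emph{lightlike rectangle} in $\Omega$ is an affine map $\varphi:(0,1)^2\to\Omega$, written $(X,Y)\mapsto\varphi(X,Y)$, whose two partial derivatives are nonzero lightlike vectors. Hyperbolicity prevents the coordinates $X$ and $Y$ from both being well approximated by affine functions that are positive on all of $\Omega$.

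\begin{lem}\label{lem_rectangle}
Let $\Omega$ be a domain such that $\delta_\Omega$ satisfies \eqref{eq_four}. Let $\varphi$ be a lightlike rectangle in $\Omega$, let $\ell,m$ be affine functions that are positive on $\Omega$, and let $\eta>0$. If
\[
X\leq\ell\circ\varphi\leq X+\eta\qquad\text{and}\qquad Y\leq m\circ\varphi\leq Y+\eta
\]
on $(0,1)^2$, then $\eta\geq e^{-2\Delta}/64$.
\end{lem}

\begin{proof}
We may assume that $\eta<1/2$. Put $T=\ln(1/\eta)$ and
\[
x_1=\varphi(\eta,\eta),\qquad x_2=\varphi(\tfrac12,\eta),\qquad x_3=\varphi(\tfrac12,\tfrac12),\qquad x_4=\varphi(\eta,\tfrac12).
\]
The rectangle lies in $\Omega$, so $F(\varphi,\partial_X\varphi)\leq\frac1X+\frac1{1-X}$, and similarly for $Y$. Hence the distance between any two cyclically consecutive points $x_i$ is at most
\[
\int_\eta^{1/2}\Big(\frac1X+\frac1{1-X}\Big)dX=\ln\frac{1-\eta}{\eta}\leq T .
\]
On the other hand, each of the ratios $\ell(x_3)/\ell(x_1)$, $\ell(x_2)/\ell(x_4)$ and $m(x_4)/m(x_2)$ is at least $1/(4\eta)$. Applying Lemma~\ref{lem_affine} to the pairs $(\ell,1)$ and $(\ell,m)$, we get
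\[
\delta_\Omega(x_1,x_3)\geq T-\ln4,\qquad\delta_\Omega(x_2,x_4)\geq2(T-\ln4).
\]
Now \eqref{eq_four} gives $3T-\ln64\leq2T+2\Delta$, which is the claim.
\end{proof}

\subsection{The rectangle of an almost lightlike hyperplane}
Recall that a convex function $f$ on an open convex set has a \emph{subgradient} at each point $p_0$, that is, a vector $\xi$ with $f(p)\geq f(p_0)+\xi\cdot(p-p_0)$ for all $p$. The supremum of the norms of all subgradients is $\Lip(f)$. The same holds for supergradients of concave functions.

\begin{proof}[Proof of Theorem~\ref{thm_necessary}]
Suppose that $\Lip(f_-)=1$, and let $\theta\in(0,1)$ be small. Choose $p_a\in U$ and a subgradient $\xi$ of $f_-$ at $p_a$ with $1-\theta^2\leq|\xi|\leq1$. Put
\[
a=(t_a,p_a)=(f_-(p_a),p_a),\qquad\omega=\xi/|\xi|,\qquad u=(1,\omega),\qquad v=(1,-\omega).
\]
For a number $s>0$ to be chosen below, define
\[
\varphi(X,Y)=a+s\,(Xu+\theta Yv).
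\]
The affine function $m(t,p)=t-t_a-\xi\cdot(p-p_a)$ is at least $t-f_-(p)$, so it is positive on $\Omega$. We have $m\circ\varphi=s(1-|\xi|)X+s\theta(1+|\xi|)Y$. Hence, on $(0,1)^2$,
\begin{equation}\label{eq_m}
Y\leq\frac{m\circ\varphi}{s\theta(1+|\xi|)}\leq Y+\theta .
\end{equation}
It remains to choose $s$ and the second function $\ell$. In each of the two cases, $c\in(0,1]$ will be a constant independent of $\theta$.

\medskip
\emph{Case 1: $\Omega$ is future complete.} The vectors $\zeta$ for which $f_-(p)-\zeta\cdot p$ is bounded below form a convex subset of the closed unit ball, and this subset contains every subgradient. It meets the open ball. Otherwise it would consist of a single unit vector, $f_-$ would be affine with that gradient, and $\Omega$ would contain a lightlike line. We can therefore fix, independently of $\theta$, a function
\[
\ell(t,p)=t-\zeta\cdot p+\beta,\qquad|\zeta|<1,
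\]
that is positive on $\Omega$. Put $c=1-|\zeta|$, and take $s>0$ with $s\theta\geq\ell(a)$. Then $\varphi((0,1)^2)\subset I^+(a)\subset\Omega$, and
\[
\ell\circ\varphi=\ell(a)+s(1-\zeta\cdot\omega)X+s\theta(1+\zeta\cdot\omega)Y .
\]
Since $\ell(a)\geq0$ and $1-\zeta\cdot\omega\geq c$, we obtain
\begin{equation}\label{eq_l1}
X\leq\frac{\ell\circ\varphi}{s(1-\zeta\cdot\omega)}\leq X+\frac{3\theta}{c}.
\end{equation}

\medskip
\emph{Case 2: $\Omega$ is bounded.} Let $D$ be the diameter of $\Omega$. Fix $q\in U$ independently of $\theta$, put $h=f_+(q)-f_-(q)>0$, and assume that $\theta\leq h/(8D)$.

The timelike ray from $a$ in the direction $u+\theta v$ enters $\Omega$, by \eqref{eq_diamond} applied to $a$ and a point of $\Omega$ over $p_a$. Choose $s>0$ so that
\[
b=(t_b,p_b)=a+s(u+\theta v)
\]
is the point where it leaves $\Omega$. Then $s\leq D$ and $\varphi((0,1)^2)\subset I(a,b)\subset\Omega$. Since $b\in I^+(a)$, the point $b$ is not on the graph of the $1$-Lipschitz function $f_-$. By \eqref{eq_boundary} and Lemma~\ref{lem_graphs}, we have $t_b=f_+(p_b)$ and $p_b\in U$.

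Let $\zeta$ be a supergradient of $f_+$ at $p_b$, so that $|\zeta|\leq1$. The affine function
\[
\ell(t,p)=t_b-t+\zeta\cdot(p-p_b)
\]
is at least $f_+(p)-t$, so it is positive on $\Omega$. We check that $\zeta$ stays away from $\omega$, the reason being that $\Omega$ must fit between the two supporting hyperplanes. We have
\[
(\ell+m)(t,p)=m(b)+(\zeta-\xi)\cdot(p-p_b),\qquad m(b)\leq s(\theta^2+2\theta)\leq3\theta D .
\]
Evaluating at $p=q$ and using $|\xi-\omega|\leq\theta$, we find
\[
h\leq3\theta D+D|\zeta-\xi|\leq4\theta D+D|\zeta-\omega| .
\]
Thus $|\zeta-\omega|\geq h/(2D)$. As $|\zeta|\leq1=|\omega|$, it follows that
\[
1-\zeta\cdot\omega\geq\tfrac12|\zeta-\omega|^2\geq c,\qquad\text{where }c=\frac{h^2}{8D^2}.
\]
Finally, $\ell\circ\varphi=s(1-\zeta\cdot\omega)(1-X)+s\theta(1+\zeta\cdot\omega)(1-Y)$, so that
\[
1-X\leq\frac{\ell\circ\varphi}{s(1-\zeta\cdot\omega)}\leq1-X+\frac{2\theta}{c}.
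\]
Replace $\varphi(X,Y)$ with $\varphi(1-X,Y)$. This preserves \eqref{eq_m} and yields \eqref{eq_l1}.

\medskip
In both cases, $\varphi$ is a lightlike rectangle in $\Omega$ satisfying \eqref{eq_m} and \eqref{eq_l1}. Lemma~\ref{lem_rectangle} applies to positive multiples of $\ell$ and $m$, with $\eta=3\theta/c\geq\theta$, and gives
\begin{equation}\label{eq_theta}
\theta\geq\frac{c\,e^{-2\Delta}}{192}.
\end{equation}
This is a contradiction, since $\theta$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_A} and \ref{thm_B}]
Stable acausality is sufficient by Theorem~\ref{thm_sufficient}. Conversely, suppose that $(\Omega,\delta_\Omega)$ is Gromov hyperbolic. By Fact~\ref{fact}(3) and Theorem~\ref{thm_necessary}, the graph $\partial_c^-\Omega$ is stably acausal. In Theorem~\ref{thm_B}, this graph is all of $\partial\Omega$. In Theorem~\ref{thm_A}, apply the same conclusion to the image of $\Omega$ under $(t,p)\mapsto(-t,p)$. This reflection is an isometry for the Markowitz metrics by \eqref{eq_def}, and it exchanges the two causal boundaries. Hence $\partial_c^+\Omega$ is stably acausal as well.
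\end{proof}

\begin{rmk}\label{rmk_effective}
To reach \eqref{eq_theta}, we used only that $\Lip(f_-)>1-\theta^2$ and, in Case~2, that $\theta\leq h/(8D)$. The latter condition holds whenever \eqref{eq_theta} fails. The proof therefore shows that
\[
\Lip(f_-)\leq1-\Big(\frac{c\,e^{-2\Delta}}{192}\Big)^2,
\]
with $c=1-|\zeta|$ in Case~1 and $c=h^2/(8D^2)$ in Case~2. For bounded domains, the same estimate holds for $f_+$.
\end{rmk}

\end{document}
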